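\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\divg}{\nabla\cdot}
\newcommand{\curl}{\nabla\times}

\title{Global smooth solutions of MHD equations with large nearly Beltrami data: sharp stability thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct global smooth solutions of the three-dimensional MHD system from large, nearly Beltrami data, with no decay assumed at infinity. For a helical profile $v_0$ with spectrum in a shell of width $\delta$, it suffices that $\delta^{3/2}\|v_0\|_{L^2}\le e^{-C(1+\|v_0\|_{L^\infty})}$. The power $3/2$ and the exponential are both sharp for the resulting stability estimate. We also localize arbitrary bounded Beltrami fields, including ABC flows.
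\end{abstract}

\section{Introduction}

The motion of a viscous, resistive, incompressible conducting fluid filling $\R^3$ is described by the magnetohydrodynamic (MHD) system
\begin{equation}\label{mhd}
\begin{cases}
u_t+u\cdot\nabla u-h\cdot\nabla h+\nabla q=\nu\Delta u,\\
h_t+u\cdot\nabla h-h\cdot\nabla u=\mu\Delta h,\\
\divg u=\divg h=0,\qquad (u,h)|_{t=0}=(u_0,h_0).
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the magnetic field $h$ and the pressure $q$. Unless stated otherwise, $\nu,\mu>0$. We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|_*$ for the $BMO^{-1}$ norm, and $H^\infty=\bigcap_kH^k$.

When $h=0$, \eqref{mhd} is the Navier--Stokes system. Koch and Tataru \cite{KT} solved it globally for data small in $BMO^{-1}$, and Miao, Yuan and Zhang \cite{MYZ} did the same for MHD. Lei, Lin and Zhou \cite{LLZ} found large finite energy Navier--Stokes solutions near Beltrami fields, that is, fields with $\curl b=b$. Du and Zhou \cite{DZ} treated large periodic data near Beltrami fields in $BMO^{-1}$. Ciampa and Luc\`a \cite{CL} proved global regularity for the data $\curl(\phi(x/L)b)$, when $L$ is large and $b\in L^p\cap L^\infty$ is a Beltrami field with $p<\infty$. They asked what happens for ABC flows, where $p=\infty$.

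For MHD, Lin, Zhang and Zhou \cite{LZZ} considered the data
\begin{equation}\label{data}
u_0=u_{01}+\alpha_1v_0,\qquad h_0=h_{01}+\alpha_2v_0,
\end{equation}
where $u_{01},h_{01},v_0$ are divergence free and
\begin{equation}\label{shell}
\curl v_0=\sqrt{-\Delta}\,v_0,\qquad
\operatorname{supp}\widehat{v_0}\subset\{1-\delta\le|\xi|\le1+\delta\},\qquad 0<\delta\le\tfrac12 .
\end{equation}
They proved global existence if $\|v_0\|_2\le M\delta^{-1/2}$ and if $\delta$ and $\int|\xi|^{-1}(|\widehat{u_{01}}|+|\widehat{h_{01}}|)\,d\xi$ are small. Their proof needs these two quantities to be at most $e^{-CM^2}$. The strongest later result for such data that we know is that of Li and Yu \cite{LY}. They take $\alpha_1=\alpha_2=1$ and perturbations in $H^3$, and their condition on $v_0$ amounts to
\begin{equation}\label{liyu}
\delta\|v_0\|_2\le e^{-C(1+\|\widehat{v_0}\|_1)}.
\end{equation}
They also allow fractional dissipation, as does \cite{DTW}. Luc\`a and Pe\~na \cite{LP} obtained large solutions when $\mu=\nu$ and $u_0-h_0$ is small, and raised the question on ABC flows again.

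Our purpose is to find how far this theory extends. Absorbing a constant into $v_0$, we assume $|\alpha_1|,|\alpha_2|\le1$. Put
\begin{gather*}
d(v_0)=\|\curl v_0-v_0\|_\infty+\|\curl v_0-v_0\|_*,\\
\kappa=\frac{\alpha_2^2}{2\mu}-\frac{\alpha_1^2}{2\nu},\qquad
W_0=\kappa\,\PP\divg(v_0\otimes v_0),
\end{gather*}
where $\PP$ is the Leray projection. We shall see that the oscillation $v_0$ dies out and leaves behind the slowly varying flow $W_0$, which governs the later evolution. By a solution we mean the mild solution recalled in Section 2. It is smooth for $t>0$, and for $H^\infty$ data it is the classical solution. The main result is the following.

\begin{thm}\label{main}
There are positive constants $C_0,c_0,\gamma,C$, depending only on $\mu,\nu$, with the following property. Let the data be given by \eqref{data}, with $\|v_0\|_\infty\le M$ and $M\ge1$. Suppose that, for some $\eps>0$,
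\begin{equation}\label{h1}
d(v_0)+\|u_{01}\|_*+\|h_{01}\|_*\le\eps\le e^{-C_0M},
\end{equation}
and that
\begin{equation}\label{h2}
\|W_0\|_*\le c_0 .
\end{equation}
Then \eqref{mhd} has a global smooth solution, and
\begin{equation}\label{est}
\sup_{t>0}\sqrt t\,\big\|(u,h)(t)-(\alpha_1e^{-\nu t}v_0,\alpha_2e^{-\mu t}v_0)\big\|_\infty
\le C(\eps^\gamma+\|W_0\|_*).
\end{equation}
\end{thm}

\begin{cor}\label{corshell}
Let $v_0\in L^2$ satisfy \eqref{shell} and $\|v_0\|_\infty\le M$, $M\ge1$. If
\begin{equation}\label{h3}
\delta^{3/2}\|v_0\|_2+\|u_{01}\|_*+\|h_{01}\|_*\le\eps\le e^{-C_0'M},
\end{equation}
where $C_0'$ depends only on $\mu,\nu$, then the solution is global and the left side of \eqref{est} is at most $C\eps^\gamma$.
\end{cor}

\begin{rem}
Under \eqref{shell} we have $\|v_0\|_\infty\le C\|\widehat{v_0}\|_1\le C\delta^{1/2}\|v_0\|_2$. Also $\|a\|_*\le C\int|\xi|^{-1}|\hat a|\,d\xi$. Hence Corollary \ref{corshell} contains the theorem of \cite{LZZ} and, up to the values of the constants, that of \cite{LY} for the system \eqref{mhd}. The admissible order of $\|v_0\|_2$ rises from $\delta^{-1/2}$ in \cite{LZZ} and $\delta^{-1}$ in \eqref{liyu} to $\delta^{-3/2}$.
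\end{rem}

\begin{rem}
Theorem \ref{main} assumes neither finite energy nor a thin spectrum. If $\mu\alpha_1^2=\nu\alpha_2^2$, the time integrals of the Reynolds and Maxwell stresses cancel, and \eqref{h2} holds automatically.
\end{rem}

The next theorem shows that the estimates fail if one weakens the exponential threshold, increases the power $3/2$, or removes the resistivity.

\begin{thm}\label{sharp}
\textup{(i)} Let $\alpha_1=1$, $\alpha_2=0$, $h_{01}=0$. There is $c>0$ such that, for every large $M$, there are Schwartz data satisfying \eqref{shell} and
\[
\|v_0\|_\infty\le M,\qquad \delta^{3/2}\|v_0\|_2+\|u_{01}\|_*\le e^{-cM},
\]
for which $\sqrt t\,\|u(t)-e^{-\nu t}v_0\|_\infty\ge cM$ at some time $t$.

\textup{(ii)} Let $\kappa\ne0$, $s>3/2$ and $u_{01}=h_{01}=0$. There is $M_0=M_0(\nu,\kappa)$ with the following property. For every divergence free Schwartz field $V_0$ there are $T_k,L_k>0$ and Schwartz fields $v_0^k$, satisfying \eqref{shell} with $\delta=\delta_k$ and
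\begin{equation}\label{class}
\delta_k\to0,\qquad d(v_0^k)\to0,\qquad \|v_0^k\|_\infty\le M_0,\qquad \|v_0^k\|_2\le\delta_k^{-s},
\end{equation}
whose solutions exist on $[0,T_k]$ and satisfy
\begin{equation}\label{reach}
\big\|L_k(u^k,h^k)(T_k,L_k\,\cdot)-(V_0,0)\big\|_*\to0 .
\end{equation}
Moreover, there are Schwartz data satisfying \eqref{shell} and \eqref{class} whose solutions are global and have $\sup_t\sqrt t\,\|u^k(t)\|_\infty\to\infty$.

\textup{(iii)} Let $\mu=0<\nu$, $u_{01}=0$, and let $v_0\in H^\infty$ be any divergence free field. For all $\eps,\Lambda>0$ there is a divergence free Schwartz field $h_{01}$ with $\int|\xi|^{-1}|\widehat{h_{01}}|\,d\xi\le\eps$ such that the $H^\infty$ solution either breaks down in finite time or has $\|u(t)\|_*\ge\Lambda$ at some time.
\end{thm}

By (ii), condition \eqref{h1} alone gives a bound on $\sqrt t\,\|(u,h)\|_\infty$ in terms of $M$, for every $M$, if and only if $\kappa=0$. Our last result gives a partial answer to the question of \cite{CL,LP}. An ABC flow is a field
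\[
b=a_1(0,\sin x_1,\cos x_1)+a_2(\cos x_2,0,\sin x_2)+a_3(\sin x_3,\cos x_3,0).
\]

\begin{thm}\label{loc}
Let $b\in L^\infty$ satisfy $\curl b=b$, and let $\phi$ be a real Schwartz function. Take $v_0=\curl(\phi(x/L)b)$ and $u_{01}=h_{01}=0$. The solution is global for all large $L$ in each of the following cases:
\begin{itemize}
\item[(a)] $|\kappa|\,\|b\|_\infty^2\|\nabla(\phi^2)\|_3\le c$, where $c=c(\mu,\nu)>0$;
\item[(b)] $b$ is an ABC flow with $a_1^2=a_2^2=a_3^2$;
\item[(c)] $b$ is an ABC flow with $a_1^2=a_2^2$, and $\phi$ is axisymmetric about the $x_3$ axis.
\end{itemize}
For every $b$, condition \textup{(a)} holds for some $\phi\in C_c^\infty$ equal to $1$ on the unit ball.
\end{thm}

The proof starts from a stability theorem, as in \cite{LZZ}, and uses the approximate solution of \cite{LY}. We estimate the error in uniformly local $L^2$, in the manner of \cite{LR}, and then identify the flow that remains. The transfer from high to low frequencies goes back to Bourgain and Pavlovi\'c \cite{BP}. Its use to generate a prescribed field, and its iteration to produce unbounded growth, are ideas of Coiculescu and Palasek \cite{CP} and Palasek \cite{P}. Part (ii) of Theorem \ref{sharp} carries them out within the class \eqref{shell}. Part (i) rests on the instability of the Kolmogorov flow, discovered by Meshalkin and Sinai \cite{MS}. For norm inflation of the magnetic field when $\mu=0$, see \cite{CNY}.

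We stress that Theorem \ref{sharp} disproves estimates and does not produce a singularity. In particular, \cite{LZZ} asks whether global existence persists for $\mu=0$, $\alpha_2=1$. Part (iii) shows that the critical stability estimate behind their theorem then fails for every $v_0$. We do not decide whether global existence holds without such an estimate.

\section{Proof of the main result}

In this section $C,c$ denote positive constants depending only on $\mu,\nu$. We use the norms
\begin{gather*}
\|a\|_*^2=\sup_{x,R}R^{-3}\int_0^{R^2}\!\!\int_{B(x,R)}|e^{t\Delta}a|^2,\\
\|z\|_{X_\tau}=\sup_{0<t\le\tau}\sqrt t\,\|z(t)\|_\infty
+\sup_{x,\,R^2\le\tau}\Big(R^{-3}\int_0^{R^2}\!\!\int_{B(x,R)}|z|^2\Big)^{1/2}.
\end{gather*}
The first is invariant under $a\mapsto a^{[L]}:=La(L\,\cdot)$, and $\|z\|_{X_\tau}\le C\sqrt\tau\sup|z|$. The space $BMO^{-1}$ consists of the divergences of $BMO$ fields \cite{KT}. Convolution with an $L^1$ kernel and $\PP$ are bounded on it, and
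\begin{gather}
\|\divg\Sigma\|_*+\|\PP\divg\Sigma\|_*\le C\|\Sigma\|_\infty,\label{b1}\\
\|a\|_*\le C\rho^{-1}\|a\|_\infty\quad\text{if }\hat a=0\text{ on }\{|\xi|<\rho\},\label{b2}\\
\|a\|_*^2\le\sup_{x,R}R^{-1}\int_{B(x,R)}|a|^2\le C\|a\|_3^2 .\label{b3}
\end{gather}
For \eqref{b2}, write $a=\divg\nabla\Delta^{-1}a$. For \eqref{b3}, note that $e^{t\Delta}$ does not increase $\sup_x\|a\|_{L^2(B(x,R))}$.

Let $z=(u,h)$, $S(t)z=(e^{\nu t\Delta}u,e^{\mu t\Delta}h)$ and
\[
Q(z,z')=(u\otimes u'-h\otimes h',\ u\otimes h'-h\otimes u'),
\]
where $\divg(a\otimes a')=a\cdot\nabla a'$ for divergence free $a$. The mild form of \eqref{mhd} is
\[
z=S(t)z_0-\mathcal B(z,z),\qquad
\mathcal B(z,z')(t)=\int_0^tS(t-s)\PP\divg Q(z,z')(s)\,ds .
\]
The Koch--Tataru estimates \cite{KT,MYZ} state that, uniformly in $0<\tau\le\infty$,
\begin{equation}\label{kt}
\|S(t)z_0\|_{X_\tau}\le C\|z_0\|_*,\qquad
\|\mathcal B(z,z')\|_{X_\tau}\le C\|z\|_{X_\tau}\|z'\|_{X_\tau}.
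\end{equation}
We also have
\begin{equation}\label{kt2}
\|\mathcal B(z,z')(t)\|_*\le C\|z\|_{X_t}\|z'\|_{X_t}.
\end{equation}
Indeed, by \eqref{b1} it is enough to bound $\int_0^tS(t-s)Q\,ds$ in $L^\infty$. For $s\ge t/2$ use the first part of the $X_t$ norm. For $s\le t/2$ bound the heat kernel by $Ct^{-3/2}e^{-c|x|^2/t}$, cover $\R^3$ by balls of radius $\sqrt t$, and use the second part.

Two standard facts will be used.
\begin{itemize}
\item[(G)] If $\|z_0\|_*\le c_*(\mu,\nu)$, there is a global solution with $\|z\|_{X_\infty}\le C\|z_0\|_*$. This follows from \eqref{kt}.
\item[(L)] If $\|z_0\|_\infty\le A$, there is a unique bounded mild solution on $[0,cA^{-2}]$. It is smooth for $t>0$, and $\|\nabla^kz(t)\|_\infty\le C_kAt^{-k/2}$ for $k\ge0$. See \cite[Section 4]{KNSS}. The proof rests on $\|e^{t\Delta}\PP\divg\Sigma\|_\infty\le Ct^{-1/2}\|\Sigma\|_\infty$ and applies equally to \eqref{mhd}.
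\end{itemize}
All our solutions have small $X_\tau$ norm for small $\tau$ and are bounded on compact intervals of positive times. By \eqref{kt} and (L) they are unique in this class, which contains the bounded mild solutions. A solution with $H^\infty$ data stays in $H^\infty$ as long as it is bounded, by the usual energy estimates.

We begin with the stability theorem. Its exponent is linear in the size of the approximate solution.

\begin{thm}\label{stab}
Let $\bar z=(f,g)$ be divergence free and smooth, with bounded derivatives of all orders $k\geq0$, on $[0,\tau]\times\R^3$. Put
\begin{gather*}
\mathcal R=\bar z_t-(\nu\Delta f,\mu\Delta g)+\PP\divg Q(\bar z,\bar z),\\
m(t)=\|\bar z(t)\|_{W^{1,\infty}},\qquad
\Gamma=1+\tau+\sup_{[0,\tau]}m+\int_0^\tau m\,dt .
\end{gather*}
There is $C_1=C_1(\mu,\nu)$ such that, if $z_0$ is divergence free and
\[
\|z_0-\bar z(0)\|_*+\sup|\mathcal R|\le\eta\le e^{-C_1\Gamma},
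\]
then the solution $z$ exists on $(0,\tau]$ and
\begin{equation}\label{stabest}
\|z-\bar z\|_{X_\tau}+\sup_{0<t\le\tau}\|\mathcal B(z,z)(t)-\mathcal B(\bar z,\bar z)(t)\|_*\le\eta^{1/3}.
\end{equation}
\end{thm}

\begin{proof}
The difference $Z=(U,H)=z-\bar z$ must solve
\begin{equation}\label{duh}
Z=S(t)(z_0-\bar z(0))-\big[\mathcal B(\bar z+Z,\bar z+Z)-\mathcal B(\bar z,\bar z)\big]-\int_0^tS(t-s)\mathcal R\,ds .
\end{equation}
Let $t_0=\min(\tau,c\Gamma^{-2})$ with $c$ small, so that $\|\bar z\|_{X_{t_0}}$ is small. By \eqref{kt} and the contraction principle, \eqref{duh} has a solution with $\|Z\|_{X_{t_0}}\le C\eta$. If $t_0=\tau$, go to the last paragraph of the proof. Otherwise
\[
\|Z(t)\|_\infty\le C\Gamma\eta\le\tfrac12\qquad\text{for }t_0/2\le t\le t_0 .
\]

Let $[t_0,t_1]\subset[t_0,\tau]$ be an interval on which the solution exists and $\|Z\|_\infty\le1$. Applying (L) from the time $t-t_0/2$ gives $\|\nabla Z(t)\|_\infty\le C\Gamma^2$ on this interval. With $\mathcal R=(F,G)$ we have
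\begin{equation}\label{diff}
\begin{aligned}
U_t-\nu\Delta U+u\cdot\nabla U-h\cdot\nabla H+U\cdot\nabla f-H\cdot\nabla g+\nabla p&=-F,\\
H_t-\mu\Delta H+u\cdot\nabla H-h\cdot\nabla U+U\cdot\nabla g-H\cdot\nabla f&=-G.
\end{aligned}
\end{equation}
Here $p=\sum R_iR_jP_{ij}$, the $R_i$ are the Riesz transforms, and
\[
P=u\otimes u-h\otimes h-f\otimes f+g\otimes g,\qquad |P|\le C(1+m)|Z| .
\]
Set $D(t)=\sup_y\|Z(t)\|_{L^2(B(y,1))}$. Let $\psi\ge0$ be a translate of a fixed cutoff, equal to $1$ on $B(y,1)$ and supported in $B(y,2)$. Multiply \eqref{diff} by $\psi Z$ and integrate by parts. Since $\divg u=\divg h=0$,
\begin{align*}
\frac12\frac{d}{dt}\int\psi|Z|^2\le{}&\frac12\int(\nu|U|^2+\mu|H|^2)\Delta\psi
+\int\Big(\frac{|Z|^2}2u-(U\cdot H)h\Big)\cdot\nabla\psi\\
&+Cm\int\psi|Z|^2+\eta\int\psi|Z|-\int\psi\,U\cdot\nabla p .
\end{align*}
Split $p=p_1+p_2$, where $p_1$ is generated by $P\mathbf 1_{B(y,4)}$. The $L^2$ boundedness of $R_i$ gives $\|p_1\|_2\le C(1+m)D$, and $\int\psi\,U\cdot\nabla p_1=-\int p_1U\cdot\nabla\psi$. On $B(y,2)$,
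\[
|\nabla p_2|\le C\int_{|x-y|>4}\frac{|P(x)|}{|x-y|^4}\,dx\le C(1+m)D .
\]
Thus $\frac{d}{dt}\int\psi|Z|^2\le C(1+m)D^2+C\eta^2$. Integrate in time, take the supremum over $y$, and apply Gronwall's inequality. This yields $D\le e^{C\Gamma}\eta$ on $[t_0,t_1]$.

If $|Z(t,x)|=\lambda\le1$, then $|Z(t,\cdot)|\ge\lambda/2$ on a ball of radius $c\lambda\Gamma^{-2}$. Hence $\lambda^5\le C\Gamma^6D^2$, and
\[
\|Z(t)\|_\infty\le e^{C\Gamma}\eta^{2/5}\qquad\text{on }[t_0,t_1].
\]
For large $C_1$ the right side is at most $1/2$. By continuity and (L), the solution and this bound extend to $[t_0,\tau]$.

Together with the bound in $X_{t_0}$, this gives $\|Z\|_{X_\tau}\le e^{C\Gamma}\eta^{2/5}$. Since $\|\bar z\|_{X_\tau}\le C\Gamma^{3/2}$, \eqref{kt2} bounds the whole left side of \eqref{stabest} by $e^{C\Gamma}\eta^{2/5}$. This is at most $\eta^{1/3}$ if $C_1\ge15C$.
\end{proof}

\begin{cor}\label{open}
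Let $V$ be an $H^\infty$ solution of the Navier--Stokes equations on $[0,\tau]$, and let divergence free data $z_0^k$ converge to $(V(0),0)$ in $BMO^{-1}$. For large $k$ the solutions $z^k$ exist on $(0,\tau]$, and $z^k(\tau)\to(V(\tau),0)$ in $L^\infty\cap BMO^{-1}$. If $V$ is global, then so is $z^k$ for large $k$.
\end{cor}

\begin{proof}
Apply Theorem \ref{stab} and \eqref{duh} with $\bar z=(V,0)$ and $\mathcal R=0$. If $V$ is global, the energy identity gives
\[
\int_0^\infty\|V\|_3^4\,dt\le C\int_0^\infty\|V\|_2^2\|\nabla V\|_2^2\,dt<\infty .
\]
By \eqref{b3} we may choose $\tau$ with $\|V(\tau)\|_*\le c_*/2$. Then (G) applies to $z^k(\tau)$ for large $k$.
\end{proof}

Next we identify what remains after the oscillation has decayed. No smallness of $W_0$ is needed here.

\begin{prop}\label{mean}
Assume $\|v_0\|_\infty\le M$, $M\ge1$ and \eqref{h1}, with $C_0$ large. Let $T=(4C_1)^{-1}\log(1/\eps)$. The solution exists on $(0,2T]$, and for some $\gamma=\gamma(\mu,\nu)\in(0,\frac14]$,
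\begin{gather}
\sqrt t\,\|z(t)-(\alpha_1e^{-\nu t}v_0,\alpha_2e^{-\mu t}v_0)\|_\infty\le C\eps^\gamma\qquad(0<t\le2T),\label{m1}\\
\|z(T)-(W_0,0)\|_*\le C\eps^\gamma .\label{m2}
\end{gather}
\end{prop}

\begin{proof}
Put $\ell=\log(1/\eps)\ge C_0M$, $\sigma=\min(\mu,\nu)$ and $w_0=\curl v_0-v_0$. Let $\chi$ be smooth and radial, supported in $\{\frac14<|\xi|<2\}$ and equal to $1$ near the unit sphere. Denote the corresponding Fourier multiplier by $P_\chi$, and set $v=P_\chi v_0$, $w=P_\chi w_0$. Since $\divg v_0=0$,
\[
(-\Delta-1)v_0=\curl w_0+w_0 .
\]
Therefore $v_0-v$ is obtained from $w_0$ by the multiplier $(1-\chi(\xi))(|\xi|^2-1)^{-1}(i\xi\times{}+1)$. This is a smooth symbol of order $-1$, so its kernel is integrable. With $r=-\Delta v-v=\curl w+w$ we get
\begin{equation}\label{cut}
\|v_0-v\|_\infty+\|v_0-v\|_*+\|w\|_\infty+\|r\|_\infty+\|r\|_*\le C\eps,\qquad
\|v\|_{W^{1,\infty}}\le CM .
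\end{equation}

Let $E=\PP\divg(v\otimes v)$. By \eqref{b1} and \eqref{cut},
\begin{equation}\label{E1}
\|E\|_*\le CM^2,\qquad \|\PP\divg(v_0\otimes v_0)-E\|_*\le CM\eps .
\end{equation}
We have $v\cdot\nabla v=w\times v+\frac12\nabla|v|^2$. So the Littlewood--Paley piece of $E$ at frequency $2^j$ is bounded in $L^\infty$ both by $C2^jM^2$ and by $CM\eps$. The spectrum of $E$ lies in $\{|\xi|\le4\}$. Summing over $j$, and then using Bernstein's inequality and \eqref{b1}, we find
\begin{equation}\label{E2}
\|E\|_\infty+\|\Delta E\|_*\le C\ell^2\eps .
\end{equation}

Take $\bar z=(\alpha_1e^{-\nu t}v,\alpha_2e^{-\mu t}v)$. Its two components are parallel, so its residual is
\[
\mathcal R=\big(\nu\alpha_1e^{-\nu t}r+\beta(t)E,\ \mu\alpha_2e^{-\mu t}r\big),\qquad
\beta(t)=\alpha_1^2e^{-2\nu t}-\alpha_2^2e^{-2\mu t}.
\]
On $[0,2T]$ we have $\Gamma\le2T+CM$. If $C_0$ is large, then $C_1\Gamma\le\frac34\ell$ and
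\[
\|z_0-\bar z(0)\|_*+\sup|\mathcal R|\le C\ell^2\eps\le\eps^{3/4}.
\]
Theorem \ref{stab} applies with $\eta=\eps^{3/4}$. Together with \eqref{cut}, it gives existence and \eqref{m1}.

Now evaluate \eqref{duh} at $t=T$ in $BMO^{-1}$. The initial term and the terms containing $r$ are $O(\eps)$. The bracket is $O(\eps^{1/4})$ by \eqref{stabest}. Also $\|\bar z(T)\|_*\le CMe^{-\sigma T}$ by \eqref{b2}. For the remaining term we use
\[
\|e^{\nu(T-s)\Delta}E-E\|_*\le\nu T\|\Delta E\|_*\le C\ell^3\eps,\qquad
\int_0^T\beta\,ds=-\kappa+O(e^{-2\sigma T}).
\]
With \eqref{E1} this gives
\[
\|z(T)-(W_0,0)\|_*\le C\big(\eps^{1/4}+\ell^3\eps+\ell^2e^{-\sigma T}\big).
\]
So \eqref{m2} holds with $\gamma=\min(\frac14,\frac{\sigma}{8C_1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $c_0=c_*/2$ and $C_0$ large. By \eqref{m2}, (G) applies at time $T$. So the solution is global, and
\[
\sqrt{t-T}\,\|z(t)\|_\infty\le C(\eps^\gamma+\|W_0\|_*)\qquad(t>T).
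\]
For $t\ge2T$ we have $t\le2(t-T)$ and $\sqrt t\,Me^{-\sigma t}\le CMe^{-\sigma T}\le C\eps^\gamma$. For $t\le2T$ we use \eqref{m1}. This proves \eqref{est}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corshell}]
Let $\mathcal S_\delta$ be the shell in \eqref{shell} and $w_0=\curl v_0-v_0$. Then $\|w_0\|_2\le\delta\|v_0\|_2$. By the Cauchy--Schwarz inequality and \eqref{b2},
\[
d(v_0)\le C\delta^{1/2}\|w_0\|_2\le C\eps .
\]
To bound $W_0$ we use a trace inequality of Agmon--H\"ormander type. Fix a Schwartz function $\psi$ with $|\psi|\ge1$ on $B(0,1)$ and $\hat\psi$ supported in $B(0,1)$. Let $k$ be the modulus of the Fourier transform of $\psi((\cdot-x)/R)$. Then $k\le CR^3\mathbf 1_{B(0,1/R)}$. A ball of radius $1/R$ meets $\mathcal S_\delta$ in a set of volume at most $C\delta R^{-2}$, so $k*\mathbf 1_{\mathcal S_\delta}\le CR\delta$. By Plancherel's theorem and Cauchy--Schwarz,
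\[
\int_{B(x,R)}|w_0|^2\le C\int(k*|\widehat{w_0}|)^2
\le C\int(k*\mathbf 1_{\mathcal S_\delta})(k*|\widehat{w_0}|^2)
\le CR\delta\|w_0\|_2^2\le CR\eps^2 .
\]
Since $W_0=\kappa\PP(w_0\times v_0)$, \eqref{b3} gives $\|W_0\|_*\le CM\eps\le C\eps^{1/2}$. For large $C_0'$, Theorem \ref{main} applies with $C\eps$ in place of $\eps$.
\end{proof}

\section{Proof of the sharpness result}

For a unit vector $n$, choose a positively oriented orthonormal basis $(p,p',n)$ and set
\[
b_n=p\sin(n\cdot x)+p'\cos(n\cdot x).
\]
Then $\curl b_n=b_n$ and $|b_n|=1$, and the mean of $b_n\otimes b_n$ is $\frac12(I-n\otimes n)$. If a Fourier multiplier $P_a$ has a symbol $a$ that is Lipschitz on $\{k\}\cup(k+\operatorname{supp}\hat\psi)$, then
\begin{equation}\label{comm}
\|P_a(\psi e^{ik\cdot x})-a(k)\psi e^{ik\cdot x}\|_\infty\le C\operatorname{Lip}(a)\int|\xi||\hat\psi|\,d\xi .
\end{equation}

\begin{lem}\label{waves}
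Let $n_1,\dots,n_J$ be pairwise nonparallel unit vectors, and let $\phi_1,\dots,\phi_J$ be real Schwartz functions. Suppose that the fields $v_L$ are divergence free and that, as $L\to\infty$,
\[
d(v_L)+\Big\|v_L-\sum_j\phi_j(x/L)b_{n_j}\Big\|_\infty\to0 .
\]
Then, in $BMO^{-1}$,
\[
\big(\PP\divg(v_L\otimes v_L)\big)^{[L]}\to-\frac12\,\PP\divg\sum_j\phi_j^2\,n_j\otimes n_j .
\]
\end{lem}

\begin{proof}
By \eqref{cut} and \eqref{E1} we may replace $v_L$ by $P_\chi v_L$. Then $E_L=\PP\divg(v_L\otimes v_L)$ tends to $0$ in $L^\infty$, by \eqref{E2}. The products $b_{n_i}\otimes b_{n_j}$ are trigonometric polynomials, with mean zero if $i\ne j$. Let $\Pi$ be a smooth Fourier cutoff equal to $1$ near the origin and to $0$ at all their nonzero frequencies. By \eqref{b2}, $\|(1-\Pi)E_L\|_*\to0$. By \eqref{comm},
\[
\Big\|\Pi(v_L\otimes v_L)-\frac12\sum_j\phi_j^2(x/L)(I-n_j\otimes n_j)\Big\|_\infty\to0 .
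\]
Apply \eqref{b1} and rescale. The multiple of $I$ contributes a gradient, which $\PP$ removes.
\end{proof}

The projection $\PP_+=\frac12(\PP+(-\Delta)^{-1/2}\curl)$ satisfies $\curl\PP_+=\sqrt{-\Delta}\,\PP_+$ and $\PP_+b_n=b_n$. If all $\widehat{\phi_j}$ are supported in $B(0,\rho)$ and $L\ge2\rho$, then
\begin{equation}\label{vL}
v_L=\PP_+\sum_j\phi_j(x/L)b_{n_j}
\end{equation}
is a Schwartz field satisfying \eqref{shell} with $\delta=\rho/L$. Moreover $\|\widehat{v_L}\|_1=O(1)$ and $\|v_L\|_2=O(L^{3/2})$. By \eqref{comm} and \eqref{b2}, the hypothesis of Lemma \ref{waves} holds.

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Here $h\equiv0$. Put $A=M/2$ and $b=(\sin x_2,0,-\cos x_2)$, which is a wave $b_{e_2}$. We first construct a periodic example and then localize it.

\emph{Step 1: an invariant cone.} Consider flows independent of $x_3$, with periods $4\pi$ in $x_1$ and $2\pi$ in $x_2$. The pair $(u_1,u_2)$ solves the two-dimensional Navier--Stokes equations, and $u_3$ solves a linear advection--diffusion equation. So these flows are global and smooth. Write
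\[
(u_1,u_2)=(a\sin x_2,0)+U,\qquad a=Ae^{-\nu t},\qquad \Omega=\partial_1U_2-\partial_2U_1,
\]
with $U$ of mean zero, and take $u_3(0)=-A\cos x_2$. Then
\begin{equation}\label{vort}
\Omega_t+a\sin x_2\,\partial_1(1+\Delta^{-1})\Omega+U\cdot\nabla\Omega=\nu\Delta\Omega .
\end{equation}
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$ of the torus with normalized measure. The functions
\[
\zeta_0=\sqrt2\cos\frac{x_1}2,\qquad \zeta_1=2\sin\frac{x_1}2\sin x_2,\qquad \zeta_2=2\cos\frac{x_1}2\cos2x_2
\]
are orthonormal eigenfunctions of $1+\Delta^{-1}$, with eigenvalues $-3$, $\frac15$, $\frac{13}{17}$. Put $Y_j=\langle\Omega,\zeta_j\rangle$ and choose
\[
\Omega(0)=\theta(\zeta_0-\zeta_1),\qquad \theta=e^{-A/(50\nu)} .
\]
The function $\Omega$ remains even under $x\mapsto-x$.

The enstrophy minus the energy of $(u_1,u_2)$ equals
\[
\mathcal E=\sum_{\xi\ne0}(1-|\xi|^{-2})|\hat\Omega(\xi)|^2,
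\]
because the shear flow has frequency $1$. The energy and enstrophy identities give
\[
\mathcal E'=-2\nu\sum_{\xi\ne0}(|\xi|^2-1)|\hat\Omega(\xi)|^2\le-2\nu\mathcal E .
\]
Since $\mathcal E(0)<0$, we have $\mathcal E\le0$ for all times. The only even mode with $0<|\xi|<1$ is $\zeta_0$. On the frequency lattice $\frac12\mathbb Z\times\mathbb Z$ we have $1-|\xi|^{-2}\ge\frac15$ whenever $|\xi|>1$. Write $\Omega=\Omega^a+\Omega^b$ and $U=U^a+U^b$, where $b$ marks the part with $|\xi|=1$. Then $\mathcal E\le0$ implies $\frac15Y_1^2+\frac{13}{17}Y_2^2\le3Y_0^2$ and
\begin{equation}\label{cone}
|Y_1|\le4|Y_0|,\qquad |Y_2|\le2|Y_0|,\qquad \|\Omega^a\|+\|U^a\|\le C|Y_0| .
\end{equation}

\emph{Step 2: growth.} We have $\sin x_2\,\partial_1\zeta_0=-\frac{\sqrt2}4\zeta_1$ and $\sin x_2\,\partial_1\zeta_1=\frac{\sqrt2}4\zeta_0-\frac14\zeta_2$. Testing \eqref{vort} gives
\begin{align*}
Y_0'&=-\frac\nu4Y_0-\frac{\sqrt2}{20}aY_1+N_0,\\
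Y_1'&=-\frac{5\nu}4Y_1-\frac{3\sqrt2}4aY_0-\frac{13}{68}aY_2+N_1 ,
\end{align*}
where $N_j=\langle\Omega,U\cdot\nabla\zeta_j\rangle$. Since $U^b\cdot\nabla\Omega^b=0$ and $\|\Omega^b\|\le\|U\|$,
\[
|N_j|=|\langle\Omega^a,U\cdot\nabla\zeta_j\rangle+\langle\Omega^b,U^a\cdot\nabla\zeta_j\rangle|\le C\|U\||Y_0| .
\]
Let $\mathcal J=-Y_0Y_1$. By \eqref{cone} and the inequality $\frac{3\sqrt2}4-\frac{26}{68}\ge\frac23$,
\[
\mathcal J'\ge\Big(\frac23a-6\nu-C\|U\|\Big)Y_0^2,\qquad \mathcal J\le4Y_0^2\le C\|U\|^2 .
\]
Suppose that $\|U\|\le c_2A$ on $[0,1/\nu]$, where $c_2$ is a small absolute constant. On this interval $a\ge A/e$, and $\frac2{3e}>\frac15$. So for large $A$ we have $\mathcal J'\ge\frac A5Y_0^2\ge\frac A{20}\mathcal J$. As $\mathcal J(0)=\theta^2$, this gives $e^{A/(100\nu)}\le\mathcal J(1/\nu)\le CA^2$, which is false for large $A$.

Hence $\|U(t_*)\|>c_2A$ for some $t_*\le1/\nu$. The energy estimate $\|U(t)\|\le C\theta e^{At}$ forces $t_*\ge1/(50\nu)$. Thus the periodic solution satisfies
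\begin{equation}\label{escape}
\sqrt{t_*}\,\|u(t_*)-Ae^{-\nu t_*}b\|_\infty\ge2c_3M,\qquad c_3=c_3(\nu)>0 .
\end{equation}

\emph{Step 3: localization.} Fix a real Schwartz function $\phi$ with $\phi(0)=1$ and $\hat\phi$ supported in $B(0,\frac12)$. For small $\delta$ set
\begin{equation}\label{beam}
\phi_\delta(x)=\phi(\sqrt\delta x_1,\delta x_2,\sqrt\delta x_3),\qquad v_0=A\,\PP_+(\phi_\delta b),
\end{equation}
and $u_{01}=\PP(\phi_\delta(U(0),0))$. On the spectrum of $v_0$ we have $\big||\xi|^2-1\big|\le\frac54\delta$, so \eqref{shell} holds. Also $\|v_0\|_2\le CM\delta^{-1}$ and $\|u_{01}\|_*\le C\theta$. By \eqref{comm}, $\|v_0\|_\infty\le M$ for small $\delta$, and the data converge boundedly and locally uniformly to the periodic data as $\delta\to0$. So the hypotheses in (i) hold for small $\delta$ if $c\le1/(200\nu)$.

Suppose that, along a sequence $\delta\to0$, we had $\sqrt t\,\|u(t)-e^{-\nu t}v_0\|_\infty<c_3M$ throughout the lifespan. By (L) these solutions would be global and uniformly bounded, and a subsequence would converge locally uniformly for $t>0$. The kernel of $e^{t\Delta}\PP\divg$ is integrable, so the limit would be a bounded mild solution with the periodic data. By uniqueness this contradicts \eqref{escape}.
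\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Let $\mathcal D_K$ be the set of fields $\PP\divg\Sigma$, where $\Sigma$ is a continuous symmetric tensor that vanishes at infinity and has $\|\Sigma\|_\infty\le K$. A divergence free Schwartz field $V$ belongs to some $\mathcal D_K$, since
\begin{equation}\label{antidiv}
V=\divg\Sigma_V,\qquad \Sigma_V=\nabla\Delta^{-1}V+(\nabla\Delta^{-1}V)^T,\qquad \widehat{\Sigma_V}\in L^1 .
\end{equation}

\emph{Step 1: prescribing the mean flow.} Let $V_0=\PP\divg\Sigma\in\mathcal D_K$. Take for $n_1,\dots,n_6$ the vectors $(e_i\pm e_l)/\sqrt2$, $i<l$. The matrices $n_j\otimes n_j$ form a basis of the symmetric matrices, and their sum is $2I$. Write
\[
-\frac2\kappa\Sigma=\sum_j\lambda_j\,n_j\otimes n_j,\qquad
\lambda=\max_j|\lambda_j|,\qquad \psi_j=(\lambda_j+\lambda)^{1/2}.
\]
The functions $\psi_j$ are continuous, vanish at infinity, and are bounded by $C(K/|\kappa|)^{1/2}$. Moreover
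\[
-\frac\kappa2\,\PP\divg\sum_j\psi_j^2\,n_j\otimes n_j=\PP\divg(\Sigma-\kappa\lambda I)=V_0 .
\]
Approximate $\psi_j$ uniformly by real functions $\phi_j$ with $\widehat{\phi_j}\in C_c^\infty$, and then take $L$ large in \eqref{vL}. Since $s>3/2$, we have $\|v_L\|_2\le\delta^{-s}$ for large $L$. By \eqref{b1}, Lemma \ref{waves} and \eqref{m2}, a diagonal sequence satisfies \eqref{class} and \eqref{reach}, with $M_0$ replaced by $C_2(K/|\kappa|)^{1/2}$. Here $C_2$ is an absolute constant.

\emph{Step 2: iteration.} Let $K_0=K_0(\nu)$ be large and put $M_0=C_2(K_0/|\kappa|)^{1/2}$. Let $\mathcal G$ be the set of $V_0\in BMO^{-1}$ for which there are Schwartz data satisfying \eqref{shell}, \eqref{class} and \eqref{reach}. The set $\mathcal G$ is closed in $BMO^{-1}$ and invariant under $V_0\mapsto V_0^{[L]}$. If $V$ is an $H^\infty$ Navier--Stokes solution on $[0,\tau]$ with $V(0)\in\mathcal G$, then $V(\tau)\in\mathcal G$. To see this, apply Corollary \ref{open} to $L_kz^k(T_k+L_k^2t,L_kx)$.

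By Step 1, $\mathcal D_{K_0}\subset\mathcal G$. Suppose that $\mathcal D_K\subset\mathcal G$ for some $K\ge K_0$, and let $V_0\in\mathcal D_{2K}$. Apply Step 1 to the Navier--Stokes equations, that is, with $(\alpha_1,\alpha_2)=(1,0)$ and $\kappa=-1/(2\nu)$. We obtain Schwartz fields $v^k$ satisfying \eqref{shell} and $\|v^k\|_\infty\le C_2(4\nu K)^{1/2}$. Their Navier--Stokes evolutions, taken at suitable times and rescaled, converge to $V_0$. Their spectra lie in $\{\frac12\le|\xi|\le\frac32\}$, so in \eqref{antidiv} we have
\[
\|\Sigma_{v^k}\|_\infty\le C(\nu K)^{1/2}\le K
\]
if $K_0$ is large. Thus $v^k\in\mathcal D_K\subset\mathcal G$, and the three properties of $\mathcal G$ give $V_0\in\mathcal G$. By induction $\mathcal G$ contains every $\mathcal D_K$. This proves the first assertion.

\emph{Step 3: growth.} Fix $\Lambda>0$. Take for $V_0$ the field in \eqref{beam}, with $A$ large and then $\delta$ small. By Corollary \ref{corshell}, its Navier--Stokes evolution $V$ is global and $\|V(1)\|_\infty>\Lambda$. Take data satisfying \eqref{class} and \eqref{reach}. By Corollary \ref{open}, for large $k$ the solutions are global, and at $t=T_k+L_k^2$ we have
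\[
\sqrt t\,\|u^k(t)\|_\infty\ge L_k\|u^k(t)\|_\infty>\Lambda .
\]
A diagonal argument with $\Lambda\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(iii)]
Take $h_{01}=v_L$ as in \eqref{vL}, with one wave $n=e_3$ and one nonzero function $\phi$. Multiplying $\phi$ by a small constant, we ensure that $\int|\xi|^{-1}|\widehat{v_L}|\,d\xi\le\eps$ for all large $L$. The field $\partial_3(\phi^2)e_3$ is not a gradient. So there is a divergence free $\Phi\in C_c^\infty$ with $\int\phi^2\partial_3\Phi_3=2$.

Fix $\tau>0$. We may assume that the solutions exist on $[0,\tau]$ for all large $L$. The difference $Z=(u,h-v_L)$ solves \eqref{diff} with $\mu=0$, $(f,g)=(0,v_L)$, $G=0$ and
\[
F=-\PP\big((\curl v_L-v_L)\times v_L\big),\qquad \|F\|_2=O(L^{1/2}).
\]
The norms $\|\nabla v_L\|_\infty$ and $\|Z(0)\|_2$ are bounded independently of $L$. The $L^2$ energy estimate therefore gives $\|Z\|_2=O(L^{1/2})$ on $[0,\tau]$. It follows that
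\[
\|u\otimes u-h\otimes h+v_L\otimes v_L\|_1=O(L^2).
\]
Test the velocity equation with $L^{-2}\Phi(x/L)$. The initial term is $O(L^{-1/2})$ and the viscous term is $O(L^{-2})$. Hence
\[
\int u(\tau)^{[L]}\cdot\Phi\,dx=-\tau\int(v_L\otimes v_L)(Lx):\nabla\Phi(x)\,dx+o(1).
\]
By \eqref{comm} and the Riemann--Lebesgue lemma, the right side tends to
\[
-\frac\tau2\int\phi^2(I-e_3\otimes e_3):\nabla\Phi\,dx=\tau .
\]
The left side is at most $C_\Phi\|u(\tau)\|_*$, with $C_\Phi$ independent of $\tau$ and $L$. Choose $\tau>C_\Phi\Lambda$ and then $L$ large.
\end{proof}

\section{Proof of the localization result}

\begin{proof}[Proof of Theorem \ref{loc}]
The spectrum of $b$ lies on the unit sphere, so all derivatives of $b$ are bounded. With $\phi_L=\phi(\cdot/L)$,
\[
v_0=\phi_Lb+\nabla\phi_L\times b,\qquad \curl v_0-v_0=\curl(\nabla\phi_L\times b).
\]
Thus $\|v_0\|_\infty=O(1)$ and, by \eqref{b1}, $d(v_0)=O(1/L)$. So \eqref{h1} holds for large $L$, with $\eps=O(1/L)$.

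The tensor $\Theta=b\otimes b-\frac12|b|^2I$ is divergence free. By \eqref{b1},
\[
W_0=\kappa\,\PP\big(\Theta\nabla(\phi_L^2)\big)+O(1/L)\qquad\text{in }BMO^{-1}.
\]
By \eqref{b3} and the scale invariance of $\|\nabla(\phi_L^2)\|_3$,
\[
\|W_0\|_*\le C|\kappa|\,\|b\|_\infty^2\|\nabla(\phi^2)\|_3+O(1/L).
\]
Case (a) now follows from Theorem \ref{main}. For the last assertion of the theorem, take $\phi(x)=\omega(N^{-1}\log|x|)$, where $\omega$ is smooth, equal to $1$ on $(-\infty,0]$ and equal to $0$ on $[1,\infty)$. Then $\|\nabla(\phi^2)\|_3\le CN^{-2/3}$, which is small for large $N$.

In cases (b) and (c), apply Lemma \ref{waves} with $n_j=e_j$ and $\phi_j=a_j\phi$. Together with \eqref{m2}, it shows that $z(T)^{[L]}\to(V_0,0)$ in $BMO^{-1}$, where
\[
V_0=-\frac\kappa2\,\PP\sum_ja_j^2\,\partial_j(\phi^2)e_j
=\frac\kappa2(a_1^2-a_3^2)\,\PP\big(\partial_3(\phi^2)e_3\big)\in H^\infty .
\]
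In case (b), $V_0=0$. In case (c), $V_0$ is axisymmetric without swirl. Every divergence free $H^2$ field of this kind generates a global strong Navier--Stokes solution, by the theorem of Ladyzhenskaya and of Ukhovskii and Yudovich in the form proved in \cite{LMNP}. In both cases Corollary \ref{open} shows that $z$ is global for large $L$.
\end{proof}

\end{document}
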